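\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\kk}{\Bbbk}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\Nil}{\mathrm{Nil}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\g}{\mathfrak g}
\newcommand{\sA}{\mathcal A}
\newcommand{\sB}{\mathcal B}
\newcommand{\sD}{\mathcal D}
\newcommand{\sE}{\mathcal E}
\newcommand{\sM}{\mathcal M}
\newcommand{\sO}{\mathcal O}
\newcommand{\sS}{\mathcal S}
\newcommand{\sV}{\mathcal V}
\newcommand{\VV}{\mathbb V}
\newcommand{\PP}{\mathbb P}

\begin{document}

\title[A Steinberg theorem for generalized theta functions]{A Steinberg tensor product theorem for generalized theta functions}
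\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a recurrence relation in the level for spaces of generalized theta functions on a fixed smooth curve in characteristic $p$. For every simple simply connected group, under a divisibility condition on the level and weights, the Frobenius direct image of a theta bundle is a theta bundle of lower level tensored with an evaluation bundle. For large $p$, and when the condition holds at all marked points, the evaluation bundle is a direct sum indexed by nilpotent opers. In rank two we determine the summands on a general pointed curve (see Theorem \ref{thm4.1}).
\end{abstract}
\maketitle

\section{Introduction}

Let $C$ be a smooth projective curve of genus $g$ over an algebraically closed field $\kk$, and let $m$ be invertible in $\kk$. The direct image of the structure sheaf of the Jacobian under multiplication by $m$ is a sum of line bundles. Hence the space of theta functions of order $m^2k$ is a direct sum of spaces of theta functions of order $k$. On a flag variety in characteristic $p$, the Frobenius map plays the role of the isogeny. The direct image of the line bundle of weight $(p-1)\rho$ is trivial (\cite{An}, \cite{Ha}), and this gives the tensor product formula
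\[
\nabla((p-1)\rho+p\mu)\cong \mathrm{St}\otimes\nabla(\mu)^{(p)}
\]
of Steinberg type. Here $\nabla(\mu)$ is the induced module of highest weight $\mu$.

For generalized theta functions, the usual recurrence relations are the factorization rules, which lower the genus or the number of marked points. Sun and Zhou \cite{SZ} proved them for parabolic vector bundles by finite dimensional methods and deduced the Verlinde formula. These rules decompose the space of theta functions only after the curve has acquired a node. On a smooth curve they are identities between dimensions. The Frobenius map enters \cite{SZ}, as it does the work of Mehta and Ramadas \cite{MR}, through splitting properties and the resulting vanishing theorems. In this article we study the whole Frobenius direct image. It gives a relation which lowers the level and holds between the spaces themselves, on a fixed smooth curve.

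Let $\mathrm{char}\,\kk=p>0$. Let $G$ be a simple simply connected group of rank $\ell$ with dual Coxeter number $h$. Let $\Bun$ be the stack of $G$-bundles on $C$, let $\theta$ be the positive generator of its Picard group, and let $F$ be the absolute Frobenius map. A $G$-module $M$ and a point $y\in C$ define a vector bundle $M_y$ on $\Bun$. For data $\omega=(k,\{\lambda_x\}_{x\in I})$ consisting of a level and dominant weights, put
\[
\sV_\omega=\theta^k\otimes\bigotimes_{x\in I}\nabla(\lambda_x)_x,\qquad
H^i(\omega)=H^i(\Bun,\sV_\omega).
\]
Then $H^0(\omega)$ is the space of sections of the theta line bundle of type $\omega$ on the stack of parabolic bundles.

Let $Z$ be an effective divisor on $C$. A finite dimensional representation of the algebraic group $G(\sO_Z)$ defines a vector bundle on $\Bun$, which we call an \emph{evaluation bundle} (cf.\ \cite{Te}). It has a filtration with quotients $\bigotimes_{y\in Z}L(\nu_y)_y$, where $L(\nu)$ is the simple module of highest weight $\nu$. We call these quotients its \emph{composition factors}. Its \emph{character} is the character of the subgroup $G\subset G(\sO_Z)$.

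\begin{thm}[See Theorem \ref{thm2.5}]\label{thm1.1}
Let $q=p^a$, and let $I_0\subset I$ have $n\ge1$ points, with $2g-2+n>0$. Assume that
\[
k+h=q(k'+h),\qquad \lambda_x+\rho=q(\mu_x+\rho)\quad(x\in I_0),
\]
and put $\omega'=(k',\{\mu_x\}_{x\in I_0})$. Then there is an evaluation bundle $W$, independent of $\omega'$, such that
\begin{equation}\label{1.1}
F^a_*\sV_\omega\cong\sV_{\omega'}\otimes W,\qquad R^iF^a_*\sV_\omega=0\quad(i>0).
\end{equation}
As a function on the complex maximal torus, its character is
\begin{equation}\label{1.2}
\mathrm{ch}\,W(s)=q^{\ell(g-1)}\sum_{t^q=s}\mathrm{ch}_{(q-1)\rho}(t)^{2g-2+n}\prod_{x\in I\setminus I_0}\mathrm{ch}_{\lambda_x}(t),
\end{equation}
where $\mathrm{ch}_\lambda$ is the Weyl character.
\end{thm}

There is no restriction on $p$ or on $C$ in this theorem. For the rest of the introduction let $I=I_0$, and let $N$ be the dimension of the stack of bundles with full flags at $I$. Then $W$ has rank $q^N$. However, by \eqref{1.2}, all its weights lie in the convex hull of the Weyl orbit of $(2g-2+n)\rho$. So the ranks of its composition factors are bounded independently of $q$. One may compare the toric case, where Frobenius direct images of line bundles are sums of line bundles \cite{Th}.

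Let $\Op$ be the space of opers for the Langlands dual group on $C$, with regular singularities and nilpotent residues at $I$. Let $\Nil\subset\Op$ be the subscheme where the $p$-curvature is nilpotent.

\begin{thm}[See Theorem \ref{thm3.4}]\label{thm1.2}
Let $q=p$. Assume that $p$ is large in terms of $(G,g,n)$, or that $G=\SL_2$ and $p$ is odd. Then $W$ is canonically a direct sum
\[
W=\bigoplus_{\chi\in\Nil}W_\chi
\]
of evaluation bundles, and the rank of $W_\chi$ is the length of $\Nil$ at $\chi$.
\end{thm}

For $G=\SL_2$ we have $N=3g-3+n$, and the points of $\Nil$ are the nilpotent indigenous bundles of Mochizuki (\cite{Mo1}, \cite{Mo2}). The $p$-curvature of such a point $\chi$ vanishes on a divisor $pD_\chi$, and the points of $D_\chi$ are called \emph{spikes}. Let $\sE$ be the universal bundle of rank two.

\begin{thm}[See Theorem \ref{thm4.1}]\label{thm1.3}
Let $G=\SL_2$, let $(C,I)$ be general and let $q=p>2^{N}$ be odd. Then
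\[
W\cong\bigoplus_{\chi\in\Nil}\ \bigotimes_{y\in D_\chi}\sE_y .
\]
Consequently, if $k+2=p(k'+2)$ and $\lambda_x+1=p(\mu_x+1)$ for all $x\in I$, then
\begin{equation}\label{1.3}
H^0(\omega)\cong\bigoplus_{\chi\in\Nil}H^0(\omega^\chi)^{(p)},
\end{equation}
where $\omega^\chi$ has level $k'$, weight $\mu_x$ at $x\in I$, and weight $1$ at each spike of $\chi$.
\end{thm}

The summands in \eqref{1.3} are canonical subspaces of $H^0(\omega)$. Theorem \ref{thm4.1} also contains statements for all odd $p$ and for all curves. For groups other than $\SL_2$, we do not determine the points and weights which occur in $W_\chi$.

The proof of Theorem \ref{thm1.1} starts from the fact that $F^a_*\sO(q-1)$ is trivial on $\PP^1$. Hence $W$ is trivial along Hecke modifications at the points of $I_0$, and we show that every vector bundle with this property is an evaluation bundle. Theorem \ref{thm1.2} uses the differential operators of Beilinson and Drinfeld \cite{BD}, which act on $W$ because the level $h(p-1)$ is critical modulo $p$. Their relation with the $p$-curvature of opers, and their action on half forms, were studied in the unramified case in \cite{BT} and its appendix. To locate the points $y$ in Theorem \ref{thm1.3}, we construct a characteristic $p$ version of the Hecke operators on half densities of \cite{EFK}. The square of such an operator turns out to be an entry of the $p$-curvature. A different, numerical relation between opers in characteristic $p$ and the Verlinde formula is the count of dormant opers, conjectured by Joshi and proved in rank two in \cite{Wa}.

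The article is arranged as follows. Section 2 characterizes evaluation bundles and proves Theorem \ref{thm1.1}. Section 3 recalls the quantized Hitchin system and proves Theorem \ref{thm1.2}. Section 4 treats rank two. Its main steps are Lemmas \ref{lem4.4} and \ref{lem4.5}, which compare the weights of $W_\chi$ with the orders of vanishing of the $p$-curvature.

\section{Evaluation bundles and Frobenius direct images}

We first recall some facts which hold in every characteristic.
\begin{itemize}
\item[(a)] $\mathrm{Pic}(\Bun)=\mathbb Z\theta$, $H^0(\Bun,\sO)=\kk$, and the canonical bundle of $\Bun$ is $\theta^{-2h}$ (\cite{Fa}, \cite{BH}).
\item[(b)] For $x\in C$, a family of $G$-bundles is trivial on $C\setminus\{x\}$, \'etale locally on the base (\cite{DS}).
\item[(c)] The Schubert varieties in the partial affine flag varieties of $G$ are normal (\cite{Fa}).
\end{itemize}

\begin{nota}\label{nota2.1}
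For a finite set $S\subset C$, let $\sB_S$ be the stack of $G$-bundles with Borel reductions at $S$. For $x\in S$ and an affine simple root $\alpha_i$ ($0\le i\le\ell$), enlarging the Iwahori subgroup at $x$ to the corresponding minimal parahoric subgroup gives a $\PP^1$-bundle $\pi_{x,i}$ from $\sB_S$ to a smooth stack of parahoric torsors (cf.\ \cite{He}). Let $L_\rho$ be the line bundle on $\sB_S$ of level $h$ and weight $\rho$ at each point of $S$. It has degree one on the fibres of every $\pi_{x,i}$, and $K_{\sB_S}=L_\rho^{-2}$.
\end{nota}

If $S\ne\emptyset$, then by (b) and the Bruhat decomposition any two points of $\sB_S$ are joined by a chain of fibres of the $\pi_{x,i}$.

\begin{defn}\label{defn2.2}
A vector bundle on $\Bun$ is \emph{unramified at} $y\in C$ if its pullback to $\sB_{\{y\}}$ is trivial on every fibre of $\pi_{y,0}$.
\end{defn}

We shall use the following observation. A vector bundle on a finite or affine flag variety which is trivial on the fibres of all the minimal $\PP^1$-fibrations $\pi_i$ is trivial on every Schubert variety $X_w$. Indeed, choose $i$ with $ws_i<w$. The bundle descends to $\pi_i(X_w)$, which is normal, and $X_{ws_i}\to\pi_i(X_w)$ is birational. The claim follows by induction and the projection formula.

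\begin{prop}\label{prop2.3}
A vector bundle $W$ on $\Bun$ which is unramified at one point $x$ is an evaluation bundle. The divisor $Z$ can be chosen disjoint from any given finite set of points at which $W$ is unramified.
\end{prop}

\begin{proof}
\emph{Step 1: $W$ is unramified outside a finite set.} Let $\sB_C\to C$ be the family of the stacks $\sB_{\{y\}}$. The fibres of $\pi_{y,0}$ through its points form a $\PP^1$-bundle over $\sB_C$, and $W$ has degree zero on these lines. It is trivial on a line if and only if $W\otimes\theta^{-1}$ has no cohomology there. So the locus where it is not trivial is the zero set of a section of a determinant line bundle on $\sB_C$.

This section has no zero over $x$. Thus the line bundle is trivial on $\sB_{\{x\}}$. It is then trivial on every $\sB_{\{y\}}$, since its level and weight do not depend on $y$. As the functions on $\sB_{\{y\}}$ are constant, the zero set is a union of fibres, and there are finitely many of them.

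Choose a nonempty finite set $Y$ which contains the ramified points and avoids $x$ and the given unramified points. Let $R$ be the semilocal ring of $C$ at $Y$.

\emph{Step 2: a representation of $G(R)$.} Fix a bundle $E$ and a finite set $S\subset C\setminus Y$. The modifications of $E$ at $S$ form a product of affine Grassmannians. By the observation above and the see-saw principle, $W$ is trivial on each product of Schubert varieties in it. Hence an isomorphism $E|_{C\setminus S}\cong E'|_{C\setminus S}$ induces an isomorphism $W_E\cong W_{E'}$ of fibres.

These isomorphisms do not change when $S$ is enlarged. They are compatible with composition, because a morphism from a connected projective variety to a general linear group is constant. They vary algebraically in families over reduced bases. Let $\mathbf W$ be the fibre of $W$ at the trivial bundle. We obtain a homomorphism
\[
\varrho:G(R)\to\GL(\mathbf W).
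\]

\emph{Step 3: $\varrho$ comes from a finite subscheme of $C$.} The argument is of a kind familiar from the theory of abstract homomorphisms (cf.\ \cite{Ra}). For a root $\alpha$ with root subgroup $u_\alpha$, put
\[
M_\alpha=\{f\in R\mid\varrho(u_\alpha(f))=1\}.
\]
Conjugation by $\alpha^\vee(R^\times)$ shows that $M_\alpha$ is a module over the subring $R_0$ generated by the squares of units. We have $R_0=R$ if $p\neq2$, and $R_0$ is the ring of squares if $p=2$. In particular $M_\alpha$ is a $\kk$-subspace.

On each finite dimensional subspace of $R$, the map $\varrho\circ u_\alpha$ is a homomorphism of algebraic groups. So $M_\alpha$ has codimension at most $\dim\GL(\mathbf W)$, and $R/M_\alpha$ is killed by a nonzero element of $R_0$. Therefore some nonzero ideal $J$ of $R$, contained in the Jacobson radical, lies in all the $M_\alpha$.

The kernel of the surjection $G(R)\to G(R/J)$ lies in the big cell, so it is generated by the groups $u_\alpha(J)$ and $\alpha^\vee(1+J)$. For $f\in J$, the matrix
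\[
\begin{pmatrix}1&0\\1&1\end{pmatrix}\begin{pmatrix}1&f\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-1&1\end{pmatrix}
=\begin{pmatrix}1-f&f\\-f&1+f\end{pmatrix}
\]
lies in $u_{-\alpha}(J)\,\alpha^\vee(1-f)\,u_\alpha(J)$. Thus $\varrho$ kills $\alpha^\vee(1+J)$ and factors through $G(R/J)$. On the big cell of $G(R/J)$, each element is a product of root elements whose parameters are regular functions. So $\varrho$ is a morphism on the big cell, hence a representation of the algebraic group $G(\sO_Z)$, where $Z=\mathrm{Spec}\,R/J$.

\emph{Step 4.} A trivialization of $E$ on $C\setminus\{x\}$ identifies $W_E$ with $\mathbf W$ by Step 2. It also identifies the fibre at $E$ of the evaluation bundle of $\varrho$ with $\mathbf W$. The resulting isomorphism of fibres is independent of the trivialization. By (b) it is algebraic on every smooth chart of $\Bun$, so it is an isomorphism of vector bundles.
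\end{proof}

The Frobenius map of a stack need not be representable. On a smooth quotient stack $[X/H]$, the sheaves $R^iF^a_*M$ are obtained from the direct image on $X$ by taking cohomology of the $a$-th Frobenius kernel of $H$. In particular, they are coherent.

\begin{lem}\label{lem2.4}
Let $\pi:X\to X_0$ be a $\PP^1$-bundle of smooth stacks. Let $M$ be a vector bundle on $X$ whose restriction to each fibre is a sum of copies of $\sO(q-1)$. Then $R^iF^a_*M\cong\pi^*R^iF^a_*\pi_*M$ for all $i$.
\end{lem}

\begin{proof}
Factor $F^a$ as $X\to X'\to X$, where $X'$ is the base change of $X$ by $F^a:X_0\to X_0$. The first map is finite and flat. The direct image of $M$ under it is trivial on the fibres of $X'\to X_0$, since $F^a_*\sO_{\PP^1}(q-1)\cong\sO^{\oplus q}$. So this direct image is the pullback of $\pi_*M$. The lemma follows by flat base change.
\end{proof}

\begin{thm}\label{thm2.5}
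In the situation of Theorem \ref{thm1.1}, let $\mathrm{pr}:\sB_{I_0}\to\Bun$ be the projection and put
\[
M=L_\rho^{q-1}\otimes\bigotimes_{x\in I\setminus I_0}\nabla(\lambda_x)_x .
\]
Then $F^a_*M\cong\mathrm{pr}^*W$ for an evaluation bundle $W$ with $Z\cap I_0=\emptyset$, and \eqref{1.1} and \eqref{1.2} hold.
\end{thm}

\begin{proof}
By Lemma \ref{lem2.4}, the sheaf $R^iF^a_*M$ descends along every $\pi_{x,j}$. Its fibre dimension is therefore constant, and it is locally free. It is trivial on the fibres of $\mathrm{pr}$, so $F^a_*M=\mathrm{pr}^*W$ for a vector bundle $W$. This bundle is unramified at $I_0$, and Proposition \ref{prop2.3} applies.

Let $T\subset G$ be a maximal torus. We choose a point $b\in\sB_{I_0}$ induced from a $T$-bundle, with $T$-invariant flags. If $g\ge1$, take a $T$-bundle of degree zero whose root line bundles are all nontrivial. If $g=0$, take the trivial $T$-bundle and let two of the flags be opposite. In both cases the root summands of the parabolic adjoint bundle have no sections, and $\mathrm{Aut}(b)=T$.

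The tangent space $T_b$ is $H^1$ of the parabolic adjoint bundle. The weight zero occurs in it $\ell g$ times. By Riemann--Roch, the multiplicities of two opposite roots add up to $2g-2+n$.

\'Etale locally at $b$, the stack is the quotient of a smooth affine variety by $T$ (\cite{AHR}). The Frobenius kernels of $T$ are linearly reductive. Hence $R^iF^a_*M$ vanishes near $b$ for $i>0$, and so it vanishes everywhere. Moreover, the fibre of $F^a_*M$ at $b$ is obtained from
\[
M_b\otimes\mathrm{Sym}(T_b^*)/\mathfrak m^{[q]}
\]
by keeping the weights divisible by $q$ and dividing them by $q$. Since $(L_\rho^2)_b=\det T_b$, each weight $\beta$ of $T_b$ contributes the factor
\[
e^{(q-1)\beta/2}\bigl(1+e^{-\beta}+\dots+e^{-(q-1)\beta}\bigr)
\]
to the character of this space. The factor is unchanged when $\beta$ is replaced by $-\beta$, and its product over the positive roots is $\mathrm{ch}_{(q-1)\rho}$. So the character is
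\[
q^{\ell g}\,\mathrm{ch}_{(q-1)\rho}^{2g-2+n}\prod_{x\notin I_0}\mathrm{ch}_{\lambda_x},
\]
which gives \eqref{1.2}.

Finally, let $L_{\omega'}$ be the line bundle of type $\omega'$ on $\sB_{I_0}$. By Kempf's vanishing theorem, $R\mathrm{pr}_*L_{\omega'}=\sV_{\omega'}$ and $R\mathrm{pr}_*(M\otimes L_{\omega'}^q)=\sV_\omega$. Thus
\[
RF^a_*\sV_\omega=R\mathrm{pr}_*(\mathrm{pr}^*W\otimes L_{\omega'})=W\otimes\sV_{\omega'}.\qedhere
\]
\end{proof}

\section{Decomposition by nilpotent opers}

From now on $q=p$ is odd, $I=I_0$, $\sB=\sB_I$ and
\[
L=L_\rho^{p-1}=K_\sB^{(1-p)/2}.
\]
We also write $W$ for $F_*L$. We assume that $p$ is large in terms of $(G,g,n)$, or that $G=\SL_2$. Let $\Omega$ be the canonical bundle of $C$.

We recall the theorem of Feigin and Frenkel (\cite{Fr}, Chapters 4 and 8). Write $\xi_j=\xi t^j$ for $\xi\in\g$. Let $\VV=U(t^{-1}\g[t^{-1}])|0\rangle$ be the vacuum module of level $-h$, and let $\mathfrak z=\VV^{G[[t]]}$. In characteristic zero, $\mathfrak z$ is the ring of functions on the space of opers on the disc, compatibly with translation and with changes of coordinate. It is freely generated by the divided derivatives of elements $S_1,\dots,S_\ell$, whose symbols are basic invariant polynomials $P_1,\dots,P_\ell$. The Harish-Chandra homomorphism
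\[
\mathfrak z\to\mathrm{Sym}(t^{-1}\mathfrak t[t^{-1}])
\]
is the Miura transformation.

These statements about $S_1,\dots,S_\ell$ hold over $\mathbb Z$ after finitely many primes are inverted. For $\SL_2$ it suffices to invert $2$. In that case, with the standard basis $e,\mathsf h,f$, the oper is $\partial^2-S$ with
\[
S=\bigl(\tfrac14\mathsf h_{-1}^2+e_{-1}f_{-1}-\tfrac12\mathsf h_{-2}\bigr)|0\rangle .
\]
In characteristic $p$, the Kostant section shows that the symbols of the divided derivatives of the $S_i$ generate the $G[[t]]$-invariants of $\mathrm{gr}\,\VV$. So the description of $\mathfrak z$ remains valid (cf.\ \cite{ATV}). The Harish-Chandra homomorphism is injective, since it is injective on symbols.

The map $\xi\mapsto\xi_{-1}^p-(\xi^{[p]})_{-p}$ extends to a $p$-linear homomorphism $\iota$ from $\mathrm{Sym}\,\g$ to the centre of $U(t^{-1}\g[t^{-1}])$. We take the $P_i$ to be defined over $\mathbb F_p$, and regard them also as invariant polynomials on the dual Lie algebra. The $p$-curvature of an oper is denoted by $\psi$.

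\begin{lem}\label{lem3.1}
The element $\iota(P_i)|0\rangle$ lies in $\mathfrak z$. As a function on opers it equals $\pm P_i(\psi)|_{t=0}$.
\end{lem}

\begin{proof}
The formation of $\xi^p-\xi^{[p]}$ is $G[[t]]$-equivariant, which gives the first assertion. Every monomial of $P_i$ which involves a root vector involves a positive one. The images under $\iota$ of such monomials are killed by the Harish-Chandra homomorphism. For $\xi\in\mathfrak t(\mathbb F_p)$ we have $\iota(\xi)=\xi_{-1}^p+\partial^{p-1}\xi_{-1}$. So, as a function of the Miura field $u$, the image of $\iota(P_i)|0\rangle$ is $\pm P_i(u^{[p]}+\partial^{p-1}u)$.

The $p$-curvature of the Miura oper of $u$ is triangular, with diagonal part $u^{[p]}+\partial^{p-1}u$. The lemma follows by injectivity.
\end{proof}

Let $\sD$ be the sheaf of crystalline differential operators on $L$. We recall from \cite{BMR} that, on a smooth variety, $\sD$ is locally free over its centre. The centre is the sheaf of functions on the Frobenius twist of the cotangent bundle, and the restriction of $\sD$ to the zero section is $\mathcal End(F_*L)$.

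Let $z$ vary in an open subset of $C\setminus I$ with an \'etale coordinate, and consider the torsor over $\sB$ of trivializations on the formal disc at $z$. A central extension of $G((t))$ acts on the pullback of $L$, with level $h(p-1)\equiv-h$. As in \cite{BD}, each $A\in\mathfrak z$ gives an operator $A(z)\in H^0(\sB,\sD)$. This construction respects products, and it sends translation to $\partial/\partial z$.

Let $d_i=\deg P_i$, and let
\[
\mathbb B=\bigoplus_iH^0\bigl(C,\Omega^{d_i}((d_i-1)I)\bigr)
\]
be the base of the Hitchin map of $T^*\sB$. It has dimension $N$.

\begin{prop}\label{prop3.2}
The operators $S_i(z)$ define a filtered homomorphism $\sO(\Op)\to H^0(\sB,\sD)$, whose symbol map is the pullback by the Hitchin map. It sends the equations $P_i(\psi)$ of $\Nil$, up to sign, to the Frobenius twists of the Hitchin Hamiltonians in the centre of $\sD$.
\end{prop}

\begin{proof}
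The sheaf $\sD$ is the reduction of the sheaf of differential operators on $K_\sB^{1/2}$. In characteristic zero the first assertion is the construction of \cite{BD}. The condition at $I$ holds because the centre acts on a highest weight vector of weight $-\rho$ through opers with regular singularity and nilpotent residue (\cite{Fr}, Chapter 9).

The assertion consists of commutation relations, transformation rules and bounds on poles for the $S_i(z)$. The universal stack $\sB$ over $\sM_{g,n}$ is smooth over $\mathbb Z$. So these hold over the ring of definition of the $S_i$, and hence modulo $p$.

The Lie algebra action on $L$ comes from a group action. Therefore $\xi^p-\xi^{[p]}$ maps to the central element of $\sD$ attached to the vector field of $\xi$. The last assertion now follows from Lemma \ref{lem3.1}.
\end{proof}

\begin{lem}\label{lem3.3}
There is a point $b\in\sB$ such that $\dim T_b^*=N$ and the Hitchin map $T_b^*\to\mathbb B$ is finite and flat.
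\end{lem}

\begin{proof}
Since $\dim T_b^*\ge N$, it is enough to find $b$ with no nonzero nilpotent Higgs field.

In characteristic zero we argue as in \cite{Gi}. A nilpotent Higgs field lies in the nilradical of some Borel reduction. Consider the stack of Borel reductions with the same degree and the same relative positions at $I$. The field annihilates the image of the tangent space of this stack. By generic smoothness, a general $b$ has no such nonzero field. The pointed curves which admit a suitable $b$ form an open substack of $\sM_{g,n}$ over $\mathbb Z$, so the lemma holds for large $p$.

Now let $G=\SL_2$ and $p$ be arbitrary. Let $A\subset E$ be the kernel of a nonzero nilpotent field, and let $I'\subset I$ be the set where the flag differs from $A$. Put $A'=A^2(-I')$ and $\delta=\deg A'$. The field is a nonzero section of $A'\otimes\Omega(I)$. So $A$ lies in a substack of the Picard stack of dimension at most $2g-3+n+\delta$. For given $A$, the parabolic extensions form a stack of dimension $-\chi(A')=g-1-\delta$. The total is at most $N-1$. On a substack of $\sB$ of finite type only finitely many $\delta$ occur, which proves the lemma.
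\end{proof}

\begin{thm}\label{thm3.4}
The scheme $\Nil$ is finite, and $\sO(\Nil)$ acts on $W$. For $\chi\in\Nil$, the summand $W_\chi$ supported at $\chi$ is an evaluation bundle, whose rank is the length of $\sO_{\Nil,\chi}$.
\end{thm}

\begin{proof}
Differential operators act linearly on $W=F_*L$. By Proposition \ref{prop3.2}, the action of $\sO(\Op)$ factors through $\sO(\Nil)$.

Take $b$ as in Lemma \ref{lem3.3}, and let $c$ be the degree of $T_b^*\to\mathbb B$. Near $b$ the stack has an \'etale chart. The fibre $\sD_b=\kk(b)\otimes\sD$ is a right $\sO(\Op)$-module with associated graded module $\sO(T_b^*)$. So it is free of rank $c$. Its quotient by the equations of $\Nil$ is thus $\sO(\Nil)^{\oplus c}$.

On the other hand, $\sD_b$ is flat over the central ring $\sO(T_b^*)^{(p)}$, and its fibre at the origin is dual to the fibre $W_b$. The equations of $\Nil$ generate an ideal of colength $c$ in this ring, supported at the origin. Hence $\sO(\Nil)^{\oplus c}$ has a filtration by $\sO(\Op)$-submodules with $c$ quotients, each dual to $W_b$. This shows that $\Nil$ is finite. Localizing at $\chi$ and comparing lengths gives the rank of $W_\chi$.

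A direct summand of $W$ descends to $\Bun$ and is unramified at $I$. So Proposition \ref{prop2.3} applies to $W_\chi$.
\end{proof}

\section{The summands in rank two}

In this section $G=\SL_2$ and $p$ is odd. In a local coordinate $z$, a point of $\Op$ is an operator $\partial^2-v$. The function $v$ is regular away from $I$, and $v=-\frac1{4z^2}+O(\frac1z)$ at the points of $I$. We recall some facts from Chapter II of \cite{Mo1} (see also \cite{BW}).

The $p$-curvature is horizontal and has trace zero. It is determined by the congruence
\[
\partial^p\equiv\tau\partial-\tfrac12\tau'
\]
modulo the left ideal generated by $\partial^2-v$. Here $\tau=\tau(v)$ is a differential polynomial in $v$ of weight $p-1$, where $\partial$ has weight $1$ and $v$ has weight $2$. It defines a section of $\Omega(I)^{p-1}$ which does not vanish at $I$. The scheme $\Nil$ is defined by
\begin{equation}\label{4.1}
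\tau'^2-2\tau\tau''+4v\tau^2=0 .
\end{equation}
In particular, $\tau$ determines $v$ on $\Nil$. As the pointed curve varies, the schemes $\Nil$ form a stack which is finite and flat over $\overline{\sM}_{g,n}$.

For $\chi\in\Nil$ write $D_\chi=\sum d_y\,y$. If $z$ is centred at $y$, then $\tau_0=z^{-pd_y}\tau_\chi$ satisfies \eqref{4.1}, and $\tau_0,\tau_0',\tau_0''$ do not all vanish at $y$. Hence
\begin{equation}\label{4.2}
\mathrm{ord}_y\tau_\chi\in\{pd_y,\ pd_y+2\}.
\end{equation}

\begin{thm}\label{thm4.1}
Let $\chi\in\Nil$.
\begin{itemize}
\item[(1)] For every pointed curve $(C,I)$, each composition factor $\bigotimes_yL(\nu_y)_y$ of $W_\chi$ satisfies
\[
\nu_y\le d_y,\qquad \nu_y\equiv d_y\pmod 2\qquad(\forall\,y\in C).
\]
\item[(2)] If $(C,I)$ is general, then $D_\chi$ is reduced, and $W_\chi$ is an iterated extension of $m_\chi$ copies of $\bigotimes_{y\in D_\chi}\sE_y$. The number $m_\chi$ is a power of $p$, and $m_\chi\le2^N$.
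\end{itemize}
\end{thm}

If $p>2^N$, then $m_\chi=1$, and Theorem \ref{thm1.3} follows from \eqref{1.1} and Theorem \ref{thm3.4}. Part (1) follows from \eqref{4.2} and Lemmas \ref{lem4.4} and \ref{lem4.5} below. Part (2) is proved at the end of the section.

We will use the following fact twice. Let $w$ be a highest weight vector of weight $2p-2$ in a rational $\SL_2$-module. Then
\begin{equation}\label{4.3}
f^{p-1}w\ \text{ is $\SL_2$-invariant.}
\end{equation}
Indeed, it has weight zero, and $ef^{p-1}w=p(p-1)f^{p-2}w=0$. The divided powers $e^{(j)}$ with $j\ge p$ kill it for reasons of weight.

The vector in the next lemma is a singular vector of the type found in \cite{MFF}.

\begin{lem}\label{lem4.2}
The vector $\Xi=f^{p-1}e_{-1}^{p-1}|0\rangle$ lies in $\mathfrak z$, and $\Xi=c_0\,\tau(S)$ for a constant $c_0\ne0$.
\end{lem}

\begin{proof}
Put $w=e_{-1}^{p-1}|0\rangle$. At level $-2$ we have
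\[
f_1e_{-1}^m|0\rangle=-m(m+1)e_{-1}^{m-1}|0\rangle ,
\]
so $f_1w=0$. The elements $e_j,\mathsf h_j$ ($j\ge1$) and $f_j$ ($j\ge2$) also kill $w$. Since $w$ has degree $p-1<p$, it is fixed by the first congruence subgroup of $G[[t]]$. By \eqref{4.3}, $\Xi\in\mathfrak z$. The symbol of $\Xi$ contains $\mathsf h^{p-1}$ with coefficient $\pm(p-1)!$, so $\Xi\ne0$.

A change of coordinate with linear term $t$ adds an element of $e\,\kk[[t]]$ to $e_{-1}$. So it fixes $w$ and $\Xi$. Thus $\Xi$ and $\tau(v)|_{t=0}$ are polynomials of weight $p-1$ in the coefficients of $v=\sum v_jt^j$, and both are invariant under such changes. Here $v_j$ has weight $j+2$.

For $2\le m\le p-2$, the substitution $t\mapsto t+\gamma t^{m+1}$ fixes $v_0,\dots,v_{m-3}$. Through the Schwarzian derivative, it adds $-\frac12(m^3-m)\gamma$ to $v_{m-2}$. So we can successively make $v_0,\dots,v_{p-4}$ zero. On the resulting subspace, a polynomial of weight $p-1$ is a multiple of $v_{p-3}$. Hence the two nonzero invariants are proportional.
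\end{proof}

Choose a finite set $Y\subset C\setminus I$ which contains all spikes and the support of the divisor $Z$ of Theorem \ref{thm2.5}. Let $\sB^Y\to\sB$ be the torsor of formal trivializations at $Y$, with group $G_Y=\prod_{y\in Y}G(\widehat\sO_y)$. Put
\[
\Pi=\{s\in H^0(\sB^Y,L)\mid s\text{ is killed by }\mathrm{Lie}\,G_Y\}.
\]
This is the space of sections of the pullback of $W=F_*L$ to $\sB^Y$, and that pullback is trivial. Functions on $\sB^Y$ are constant, because at each finite level any two points are joined by a chain of modifications at $I$. Therefore $\Pi$ is the Frobenius twist of the representation which defines $W$.

We have $\Pi=\bigoplus\Pi_\chi$. A composition factor $\bigotimes L(\nu_y)_y$ of $W_\chi$ corresponds to a composition factor $\bigotimes L(p\nu_y)$ of the $G_Y$-module $\Pi_\chi$. The operators $\Xi(z)$ commute with $G_Y$. Their only eigenvalue on $\Pi_\chi$ is $c_0\tau_\chi(z)$.

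\begin{nota}\label{nota4.3}
Fix $x_0\in I$ and $y\in Y$. Let $U\subset C\setminus I$ be an open set with $U\cap Y=\{y\}$, with an \'etale coordinate which vanishes at $y$. Let $\widetilde U$ be the \'etale cover of $U\setminus\{y\}$ whose points $\tilde z$ consist of
\begin{itemize}
\item a point $z\in U\setminus\{y\}$;
\item a line bundle $A$ on $C$ with an isomorphism $A^2\cong\sO(z+x_0)$;
\item trivializations of $A$ on the formal discs at $Y$, whose squares are the canonical section of $\sO(z+x_0)$.
\end{itemize}
Let $\epsilon$ be the involution of $\widetilde U$ which changes the sign of the trivialization at $y$.
\end{nota}

The value at $y$ of the canonical section of $\sO(z+x_0)$ has a simple zero at $z=y$. So, over the punctured formal disc at $y$, the cover $\widetilde U$ is a union of copies of $\mathrm{Spec}\,\kk((\sqrt z))$. On each copy $\epsilon$ acts by $\sqrt z\mapsto-\sqrt z$.

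For $z\notin Y\cup I$, pull back a section $s\in\Pi$ to the torsor of trivializations at $z$. There it is fixed by $G[[t]]$. Since $L$ has level $2p-2$, the section $s$ is a highest weight vector of weight $2p-2$ for the copy of $\SL_2$ with raising operator $f_1$ and lowering operator $e_{-1}$. In particular,
\begin{equation}\label{4.4}
e_{-1}^{(i)}s=0\qquad(i>2p-2).
\end{equation}

\begin{lem}\label{lem4.4}
Every composition factor of $W_\chi$ satisfies $p\nu_y\le\mathrm{ord}_y\tau_\chi$.
\end{lem}

\begin{proof}
Let $z$ vary in $U$, including the value $z=y$, and let $\zeta$ denote the coordinate on the curve. Replace the trivialization at $y$ by a trivialization on the formal completion of $C$ along the divisor $y+z$. The root subgroup $\exp(\gamma e/(\zeta-z))$ acts on the resulting torsor and on $L$. For $s\in\Pi$ and $m\ge0$, the section
\[
s'=f^{p-1}\Bigl(\frac e{\zeta-z}\Bigr)^{(pm+p-1)}s
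\]
is regular over all of $U$.

For $z\ne y$, the loop group is the product of the loop groups at $z$ and at $y$. The element $e/(\zeta-z)$ is the sum of $e_{-1}$ at $z$ and of its Taylor expansion $\xi_z\in\g(\widehat\sO_y)$ at $y$. Thus
\[
\Bigl(\frac e{\zeta-z}\Bigr)^{(pm+p-1)}s=\sum_{i+j=pm+p-1}e_{-1}^{(i)}\xi_z^{(j)}s .
\]
The group $G_Y$ acts on $\Pi$ through Frobenius, so only the terms with $p\mid j$ survive. By \eqref{4.4}, we must then have $i=p-1$. The component of $f$ at $y$ kills $\Pi$, and $(p-1)!=-1$. Hence
\[
s'=-\Xi(z)\,\xi_z^{(pm)}s .
\]
It follows that the $\mathrm{End}(\Pi)$-valued function $\Xi(z)\xi_z^{(pm)}$ is regular at $z=y$.

Choose a composition series of the $G_Y$-module $\Pi_\chi$ which is stable under $\sO(\Nil)$. On the given factor, $\Xi(z)$ acts by $c_0\tau_\chi(z)$, and $\xi_z^{(pm)}$ acts by $(-z)^{-pm}e^{(pm)}$. For $m=\nu_y$, the operator $e^{(pm)}$ is nonzero on $L(p\nu_y)$. So $z^{-p\nu_y}\tau_\chi(z)$ is regular at $y$.
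\end{proof}

\begin{lem}\label{lem4.5}
Every composition factor of $W_\chi$ satisfies $\nu_y\equiv\mathrm{ord}_y\tau_\chi\pmod2$.
\end{lem}

\begin{proof}
We construct commuting square roots of the operators $\Xi(z)$. Over $\sB^Y\times\widetilde U$, consider the torsor of trivializations of $\PP(E)$ on the formal disc at $z$. Define an automorphism of this torsor in three steps:
\begin{itemize}
\item[(i)] modify $E$ at $z$ by the matrix $\sigma=\left(\begin{smallmatrix}0&1\\t&0\end{smallmatrix}\right)$;
\item[(ii)] apply the Hecke transformation along the flag at $x_0$, as in \cite{SZ};
\item[(iii)] tensor with $A$, and use its trivializations to transport those of $E$ at $Y$.
\end{itemize}
This preserves the trivial determinant. It is an involution, because $\sigma^2=t$.

The bundle $K_\sB$ is the determinant of the cohomology of the parabolic adjoint bundle. Steps (ii) and (iii) do not change that bundle. Step (i) replaces the lattice $\g[[t]]$ by its conjugate under $\sigma$, and so multiplies the determinant by a constant line. Hence the involution lifts to an involution $\tilde\sigma$ of $L$.

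Let $s\in\Pi$. By \eqref{4.3}, the section $e_{-1}^{p-1}s$ is invariant under the copy of $\SL_2$ generated by $f_1$ and $e_{-1}$. This is a Levi subgroup of $\sigma G[[t]]\sigma^{-1}$. The pro-unipotent radical of that group fixes $s$, hence also the module which $s$ generates under the Levi subgroup. So $e_{-1}^{p-1}s$ is fixed by $\sigma G[[t]]\sigma^{-1}$. Therefore
\[
\mathsf H(\tilde z)s:=\tilde\sigma\,e_{-1}^{p-1}s
\]
is fixed by $G[[t]]$. This defines a regular function $\mathsf H:\widetilde U\to\mathrm{End}_{G_Y}(\Pi)$. Since $\sigma^{-1}e_{-1}\sigma=f$, we have
\[
\mathsf H(\tilde z)^2=f^{p-1}e_{-1}^{p-1}=\Xi(z).
\]

The operators $\mathsf H(\tilde z)$ commute with one another and with the $S(z')$. For distinct points of $C$ this holds because modifications at different points commute. No sign arises in the lifts to determinant lines, since the two lattices in step (i) have relative index zero. The general case follows by continuity.

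Choose a composition series of the $G_Y$-module $\Pi_\chi$ which is stable under these commuting operators. On the given factor, $\mathsf H$ acts by a regular function $a$ on $\widetilde U$, and $a^2=c_0\tau_\chi$. Replacing $\tilde z$ by $\epsilon\tilde z$ multiplies $\mathsf H$ by the element $-1\in G(\widehat\sO_y)$. Thus $a\circ\epsilon=(-1)^{\nu_y}a$. By the description of $\widetilde U$ near $y$, we get $a\in z^{\nu_y/2}\kk((z))$, which proves the lemma.
\end{proof}

It remains to study $D_\chi$ and the length of $\Nil$ on a general curve. The stratification of $\Nil$ by spikes is due to Mochizuki \cite{Mo2}, and the description by $\tau$ which we use is that of \cite{BW}. We prove the statements that we need directly.

For any family of points of $\Nil$, on the open set where $\tau$ is invertible we have
\begin{equation}\label{4.5}
\partial^{p-1}(1/\tau)=1 .
\end{equation}
To see this, write $\tau=a^2$ \'etale locally. Then \eqref{4.1} says that $a''=va$. Adjoin a variable $r$ with $r'=a^{-2}$. Then $ar$ is a second solution, so
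\[
a\,\partial^{p-1}(a^{-2})=\partial^p(ar)=\tau(ar)'-\tfrac12\tau'ar=a .
\]

For positive integers $\mathbf m=(m_1,m_2,\dots)$, let $\sS_{\mathbf m}$ be the stack of triples $(C,I,\tau)$ of the following kind. The section $\tau$ of $\Omega(I)^{p-1}$ is invertible along $I$ and satisfies \eqref{4.5}, and its divisor is a disjoint sum of divisors $Z_i$. If $m_i\ne p$, then $Z_i=m_iy_i$ for a given section $y_i$. If $m_i=p$, then $Z_i$ is the preimage of a section under the relative Frobenius map, so it has a local equation $z^p+b_i$.

\begin{lem}\label{lem4.6}
The tangent spaces of $\sS_{\mathbf m}$ have dimension at most
\[
N-\sum_i\Bigl\lfloor\frac{m_i-1}p\Bigr\rfloor .
\]
\end{lem}

\begin{proof}
Let $d$ be the number of indices with $m_i=p$. The first order deformations in which all the $b_i$ are constant form a subspace of codimension at most $d$. We claim that they are locally trivial.

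Put $\varphi=1/\tau$. Trivialize the deformation of the marked curve locally. Then $\varphi$ becomes $(1+\varepsilon\eta)\varphi$ with $\eta$ regular, and \eqref{4.5} gives $\partial^{p-1}(\eta\varphi)=0$. By the Cartier exact sequence, locally $\eta\varphi=u'$. We may take $\mathrm{ord}\,u\ge\mathrm{ord}\,\varphi+1$ at $I$ and at the zeros of $\tau$, and $u$ regular elsewhere.

Since $\varphi$ is a tensor of weight $1-p$, its Lie derivative along a vector field $\xi$ is $(\xi\varphi)'$. So the vector field $u/\varphi$ trivializes the deformation, which proves the claim.

The same formula identifies the sheaf $\sA$ of infinitesimal automorphisms with a sheaf of horizontal rational sections $u=\xi\varphi$ of $\Omega^{-p}$. These satisfy $\mathrm{ord}\,u\ge p$ at $I$. At the point $y_i$ underlying $Z_i$, they satisfy $\mathrm{ord}\,u\ge1-m_i$ if $m_i\ne p$, and $\mathrm{ord}\,u\ge-p$ if $m_i=p$. So $\sA$ is the Frobenius twist of $\Omega^{-1}(D-I)$, where
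\[
D=\sum_{m_i=p}y_i+\sum_i\Bigl\lfloor\frac{m_i-1}p\Bigr\rfloor y_i .
\]
We have $p\deg D\le\sum m_i=(p-1)(2g-2+n)$, so $\deg D<2g-2+n$. By Riemann--Roch, $h^1(\sA)=N-\deg D$. Adding $d$ gives the lemma.
\end{proof}

\begin{lem}\label{lem4.7}
If $(C,I)$ is general, then the zeros of every $\tau_\chi$ have order $2$ or $p$. The length of $\sO_{\Nil,\chi}$ has the form $p^jl$ with $l\le2^{\deg D_\chi}$, and it is at most $2^N$.
\end{lem}

\begin{proof}
By Lemma \ref{lem4.6}, the stack $\sS_{\mathbf m}$ does not dominate $\sM_{g,n}$ if some $m_i>p$. With \eqref{4.2}, this gives the first assertion.

Let $(\Lambda,\mathfrak m)$ be the complete local ring at $(C,I,\chi)$ of the universal family of the schemes $\Nil$. It has dimension $N$. At a zero of $\tau_\chi$, write $\tau=uP$ in $\Lambda[[z]]$, with $u$ a unit and $P$ a Weierstrass polynomial. By \eqref{4.1}, $P$ divides $P'^2$. If $\deg P=2$, it follows that $P$ is a square.

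Suppose that $P=z^p+\sum_{i<p}c_iz^i$, and put $\mathfrak a=(c_1,\dots,c_{p-1})$. The coefficients of $P'^2/P$ lie in $\mathfrak a^2$. Dividing \eqref{4.1} by $P$, we get
\[
P''+(u'/u)P'\equiv0\pmod{(P,\mathfrak a^2)} .
\]
By Weierstrass division, the left side is zero in $(\mathfrak a/\mathfrak m\mathfrak a)[[z]]/(z^p)$. For $2\le i\le p-1$, the coefficient of $z^{i-2}$ expresses $c_i$ in terms of $c_1,\dots,c_{i-1}$ modulo $\mathfrak m\mathfrak a$. By Nakayama's lemma, $\mathfrak a=(c_1)$. So $P'$ is $c_1$ times a unit. Then $P$ divides the constant $c_1^2$, and hence $c_1^2=0$.

We obtain one element of square zero for each spike. Let $\overline\Lambda$ be the quotient of $\Lambda$ by these elements. Then $\tau$ defines a map from $\mathrm{Spf}\,\overline\Lambda$ to some $\sS_{\mathbf m}$. This map is injective on tangent spaces, because $\tau$ determines $v$. By Lemma \ref{lem4.6}, the ring $\overline\Lambda$ is regular. So $\Lambda$ has length $l\le2^{\deg D_\chi}$ at its generic point. For a general curve, the length of $\sO_{\Nil,\chi}$ is $l$ times the inseparable degree over $\sM_{g,n}$ of the reduced component through $\chi$.

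Finally, specialize to a totally degenerate stable curve. An oper on it is determined by the squares $w_i=r_i^2$ of its exponents $\pm r_i$ at the $N$ nodes. The $p$-curvature has eigenvalues $\pm(r_i^p-r_i)$ at these nodes. So $\Nil$ satisfies the equations
\[
w_i\bigl(w_i^{(p-1)/2}-1\bigr)^2=0\qquad(1\le i\le N),
\]
and its local rings have length at most $2^N$. Since the family is finite and flat, the same bound holds on a general curve.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4.1} (2)]
By Lemma \ref{lem4.7} and \eqref{4.2}, the divisor $D_\chi$ is reduced. Let $d$ be its degree. By part (1), every composition factor of $W_\chi$ is $\bigotimes_{y\in D_\chi}\sE_y$, which has rank $2^d$. Theorem \ref{thm3.4} and Lemma \ref{lem4.7} give
\[
2^dm_\chi=p^jl\le2^N,\qquad l\le2^d .
\]
Since $p$ is odd, $2^d$ divides $l$. Hence $l=2^d$ and $m_\chi=p^j\le2^N$.
\end{proof}

\begin{rmk}
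Take $p=3$ and five general points on $\PP^1$. Formula \eqref{1.2} gives $\mathrm{ch}\,W=5+(s+s^{-1})^2$. By Theorem \ref{thm4.1},
\[
W\cong\sO^{\oplus5}\oplus(\sE_{y_1}\otimes\sE_{y_2}),
\]
where $y_1,y_2$ are the spikes of the only point of $\Nil$ which has spikes. For $k'=2$ and $\mu=(1,1,0,0,0)$, we have $k=10$ and $\lambda=(5,5,2,2,2)$. The Verlinde numbers on the two sides of \eqref{1.1} are then $7$ and $5\cdot1+2$.
\end{rmk}

\end{document}
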